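# Sharp moment conditions for the contact process with fitness on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each vertex of a Galton–Watson tree has an offspring number $\xi$ and a fitness $F$, and infection crosses an edge $uv$ at rate $\lambda F_uF_v$. Cardona-Tobón and Ortgiese asked which moment condition characterises the existence of a subcritical phase. We show that the condition "$\mathbb E(1+F^2)^{c(\xi+1)}<\infty$ for some $c>0$" is always necessary. It is also sufficient if $F$ is bounded above, or bounded away from zero, or independent of $\xi$, or if $\xi$ has an exponential moment. It is not sufficient in general, and we identify a second threshold for the remaining laws. The main tool is a bound on occupation times in terms of the squared infection rates. It also closes a gap for degree-penalised contact processes, and gives a weak survival phase for the classical contact process on Poisson Galton–Watson trees of mean at least 19.

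## 1. Introduction

Let $(\xi,F)$ take values in $\mathbb N_0\times(0,\infty)$. As in [4], assume $1<\mu:=\mathbb E\xi<\infty$. Let $\mathcal T$ be the Galton–Watson tree with root $\rho$ whose vertices $v$ carry independent copies $(\xi_v,F_v)$, where $\xi_v$ is the number of children of $v$. Infected vertices recover at rate 1 and transmit across an edge $uv$ at rate $\lambda F_uF_v$. Initially only $\rho$ is infected.

Let $\lambda_1$ be the infimum of the $\lambda$ for which the infection survives with positive probability. Let $\lambda_2\ge\lambda_1$ be the corresponding infimum for strong survival, meaning that $\rho$ is infected at arbitrarily large times. Probabilities are averaged over the tree. These values agree with the quenched ones on almost every infinite tree [4, Section 2].

### 1.1 Previously known results

For $F\equiv1$, we have $\lambda_1>0$ if $\xi$ has an exponential moment (Bhamidi, Nam, Nguyen and Sly [3]), and $\lambda_2=0$ otherwise (Huang and Durrett [9]).

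For general fitness, the best results I know are those of Cardona-Tobón and Ortgiese [4, Theorems 2.2 and 2.3]:

- **(A)** If $\mathbb E[F(1+cF)^\xi]<\infty$ for some $c>0$, then $\lambda_1>0$.
- **(B)** If, for some $\vartheta>0$, $\mathbb E[(1+F)^{c\xi};\ \xi\ge7,\ F\ge\vartheta]=\infty$ for all $c>0$, then $\lambda_2=0$.

They leave the correct moment condition open, even for independent $\xi$ and $F$ [4, Remark 2.7].

Bartha, Komjáthy and Valesin [1] study the degree-penalised rates $\lambda(d_ud_v)^{-\alpha}$ and $\lambda\max(d_u,d_v)^{-\alpha}$, where $d_u$ is the degree of $u$. For $0<\alpha<1/2$ and $\xi\ge1$, they prove $\lambda_2=0$ if $\mathbb E\exp(c\xi^{1-2\alpha})=\infty$ for all $c>0$. For the product rates, (A) gives extinction when $\mathbb E\exp(c\xi^{1-\alpha})<\infty$ for some $c>0$. The gap between these conditions is pointed out in [5, Section 4.2].

Whether $\lambda_1<\lambda_2$ for the classical process on Galton–Watson trees is asked in [8] and [4].

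### 1.2 New results

Consider the condition
$$
\mathbb E\big[(1+F^2)^{c(\xi+1)}\big]<\infty\quad\text{for some }c>0. \tag{$\star$}
$$

**Theorem 1 (characterisation).** *Assume at least one of the following:*

1. *$F$ is bounded above;*
2. *$F$ is bounded away from zero;*
3. *$\xi$ and $F$ are independent;*
4. *$\xi$ has an exponential moment.*

*Then $\lambda_1>0\iff\lambda_2>0\iff(\star)$.*

For example, on the $d$-ary tree with any $d\ge2$, there is a subcritical phase exactly when $\mathbb EF^c<\infty$ for some $c>0$. Here (A) requires $\mathbb EF^{d+1}<\infty$, and (B) requires $d\ge7$. In the undecided example of [4, Remark 2.7], $\xi$ and $\log(1+F)$ are independent with Gaussian tails, so $(\star)$ holds and $\lambda_1>0$.

Theorem 1 follows from two results that hold for every law.

**Theorem 2 (extinction).** *Suppose that $M:=\mathbb E[F^s(1+cF^s)^\xi]<\infty$ for some $s\in(0,2]$ and $c>0$. Then*
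$$
\lambda_1\ge\frac{(c/M)^{1/s}}{\sqrt{6\mu}},\qquad \lambda_2\ge\frac{(c/M)^{1/s}}{\sqrt6}.
$$

**Theorem 3 (survival).** *If $(\star)$ fails, then $\lambda_2=0$.*

The hypothesis of (A) is the case $s=1$ of Theorem 2. Theorem 3 contains (B) and removes both restrictions $\xi\ge7$ and $F\ge\vartheta$.

Outside the four cases of Theorem 1, vertices of large degree and small fitness can cooperate with vertices of large fitness. To describe this, define for $s>0$ a high-fitness and a low-fitness condition:
$$
\begin{aligned}
(\mathrm H_s)&:\quad \mathbb E[F^s(cF^s)^\xi]<\infty&&\text{for some }c>0,\\
(\mathrm L_s)&:\quad \mathbb E\exp\big(c\,\xi\,(F\wedge1)^s\big)<\infty&&\text{for some }c>0.
\end{aligned}
$$
As $s$ increases, $(\mathrm H_s)$ becomes stronger and $(\mathrm L_s)$ weaker. Put $s_H=\sup\{s:(\mathrm H_s)\text{ holds}\}$ and $s_L=\inf\{s:(\mathrm L_s)\text{ holds}\}$.

**Theorem 4 (the second threshold).** *Assume $(\star)$.*

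*(a) If $s_L<s_H$, then $\lambda_1>0$.*

*(b) If $s_L>s_H$, and $\mathbb P(F\ge f)\ge f^{-b}$ for some $b<\infty$ and all large $f$, then $\lambda_2=0$.*

As an example, fix $0<\beta<2$ and $\alpha\ge1/2$. With probability $1/2$, let $\xi=0$ and let $F$ be Pareto with index $\beta$. Otherwise let $\xi\ge3$ have a power-law tail and finite mean, and set $F=\xi^{-\alpha}$. Then $(\star)$ holds, $s_H=\beta$ and $s_L=1/\alpha$. So $\lambda_1>0$ if $\alpha\beta>1$, and $\lambda_2=0$ if $\alpha\beta<1$. In particular, Theorem 1 is false without an extra hypothesis.

**Corollary 5.**

*(a) For both degree-penalised models with $0<\alpha<1/2$, we have $\lambda_1>0$ if $\mathbb E\exp(c\xi^{1-2\alpha})<\infty$ for some $c>0$. Thus the survival condition of [1] is sharp.*

*(b) For $F\equiv1$ and Poisson offspring of mean $\mu\ge19$,*
$$0<\lambda_1\le\frac1{\mu-1}<\frac1{\sqrt{6e\mu}}\le\lambda_2 .$$

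**What remains open.** These results do not classify every joint law. Any undecided law satisfies $(\star)$ and none of the four hypotheses of Theorem 1. It has either $s_L=s_H$, or $s_L>s_H$ without the tail bound of Theorem 4(b).

## 2. Notation and standard facts

A *weighted tree* is a locally finite tree with an infection rate $w_e>0$ on each edge, equal in both directions. We use the graphical construction by recovery marks and infection arrows, and monotonicity in the graph, the rates and the initial state [10].

Let $p_t(x,y)$ be the probability of an infection path from $(x,0)$ to $(y,t)$. A superscript specifies the tree when needed. Self-duality and the Markov property give
$$
p_t(x,y)=p_t(y,x),\qquad \max_z p_r(x,z)p_t(z,y)\le p_{r+t}(x,y)\le\sum_zp_r(x,z)p_t(z,y). \tag{2.1}
$$

For a finite weighted tree $T$, let $\tau_T$ be the extinction time from full occupancy, and put $\bar\tau(T)=\mathbb E\tau_T\ge1$. Monotonicity gives $\mathbb P(\tau_T>nt)\le\mathbb P(\tau_T>t)^n$. Summing over $n\ge0$ yields, as in [11],
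$$
\mathbb P(\tau_T\le t)\le t/\bar\tau(T). \tag{2.2}
$$

## 3. Extinction

Let $T$ be a finite weighted tree with root $o$. Write $T_x$ for the subtree formed by $x$ and its descendants, and $w_x$ for the rate between $x$ and its parent. Fix $\theta\ge1$ and define
$$
G_x(z)=\int_0^\infty p_t^{T_x}(x,z)\,dt,\qquad
B_x=\sum_{z\in T_x}\theta^{d(x,z)}G_x(z)^2,\qquad
U_x=\prod_{y\text{ child of }x}\big(1+6\theta w_y^2U_y\big).
$$

**Proposition 6.** $B_o\le U_o$.

The proof builds on the device from [3] of forbidding a vertex to recover while a descendant is infected. Used alone, that device gives a recursion in $w_y$ rather than $w_y^2$. We use it only on a core of the tree. Outside the core we count only infections that come back. (Returns through branches also appear in Fernley's analysis of regular trees of large degree [7].)

*Proof.* For a single vertex both sides equal 1. By induction on the height, assume $B_y\le U_y$ for all $y\ne o$.

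Put $u_y=w_y^2U_y$. Call $y\neq o$ *light* if $u_y\le1/4$, and *heavy* otherwise. The *core* $K$ is the component of $o$ in the set formed by $o$ and the heavy vertices.

**Step 1: excursions.** Let $y$ be a light child of a core vertex. An *excursion at $y$* is a contact process on $T_y$ started from $\{y\}$, which emits *returns* at rate $w_y$ while $y$ is infected. Let $D_y$ be the time of its last return, with $D_y=0$ if there is none. Bounding $D_y$ by the sum of all return times and using (2.1),
$$
\mathbb ED_y\le w_y\int_0^\infty t\,p_t^{T_y}(y,y)\,dt
=w_y\int_0^\infty\!\!\int_0^\infty p^{T_y}_{r+t}(y,y)\,dr\,dt
\le w_y\sum_zG_y(z)^2 .
$$
Hence
$$
w_y\,\mathbb ED_y\le w_y^2B_y\le u_y. \tag{3.1}
$$

**Step 2: two dominating processes.** Define a process $\hat X$, started from $\{o\}$, as follows. On $K$ it follows the contact dynamics. In addition, each infected $x\in K$ launches independent excursions at each light child $y$ at rate $w_y$, and every return from these excursions infects $x$. A vertex outside $K$ counts as infected if it is infected in at least one excursion.

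In $\hat X$ an infected vertex becomes healthy at rate at most 1. A healthy vertex becomes infected at rate at least the sum of the rates to its infected neighbours. By the basic coupling, $\hat X$ dominates the contact process on $T$.

Construct $\hat X$ from the marks and arrows on $K$ and from Poisson processes of potential launch times, each carrying an independent complete excursion. With the same randomness, define *active* core vertices by the following rules. Initially only $o$ is active.

- An active vertex activates a heavy child at each arrow to that child.
- An active vertex uses all its potential launches. An excursion launched at time $t$ is *pending* during $[t,t+D_y]$.
- A heavy child is *idle* when it is inactive. A light child is *idle* when it has no pending excursion.
- An active vertex becomes inactive at its first recovery mark at which all its children are idle.

Every core vertex infected in $\hat X$ is active, because each event preserves this property. An infection from the parent is also an activation. An infection from a heavy child comes from an active child, whose parent is active. A return comes from a pending excursion, so the vertex receiving it is active. Finally, a vertex is deactivated only at a recovery mark.

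**Step 3: renewal identities.** For $x\in K$, let $Z_x$ be the mean length of an active period of $x$. For $z\in K\cap T_x$, let $\Gamma_x(z)$ be the mean time that $z$ is active during such a period. Thus $\Gamma_x(x)=Z_x$. We compute these quantities, and see that they are finite, by induction from the leaves of $K$.

At the start of an active period of $x$, all its children are idle. If we keep $x$ active forever, its children evolve independently.

- A heavy child $y$ alternates between exponential idle periods of mean $1/w_y$ and active periods of mean $Z_y$. By the alternating renewal theorem, its probability of being idle at time $t$ tends to $(1+w_yZ_y)^{-1}$.
- At a light child $y$, the number of excursions pending at time $t$ is Poisson with mean $w_y\mathbb E[D_y\wedge t]$.

The recovery marks of $x$ at which all children are idle form a renewal process, whose gaps are distributed as an active period of $x$. Their expected number in $[0,t]$ is $\int_0^t\mathbb P(\text{all children are idle at time }r)\,dr$. The elementary renewal theorem therefore gives
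$$
Z_x=\prod_{y\text{ light}}e^{w_y\mathbb ED_y}\prod_{y\text{ heavy}}(1+w_yZ_y). \tag{3.2}
$$
Here and below, such products and sums run over the children of $x$.

Let $y$ be a heavy child of $x$ and let $z\in K\cap T_y$. By the renewal–reward theorem, the long-run fraction of time that $z$ is active can be computed from the cycles of $x$ or from those of $y$. Thus
$$
\frac{\Gamma_x(z)}{Z_x}=\frac{w_y\,\Gamma_y(z)}{1+w_yZ_y}. \tag{3.3}
$$

Extend $\Gamma_x$ to all of $T_x$ as follows. If $z\in T_{y'}$, where $y'$ is a light child of $x'\in K\cap T_x$, put $\Gamma_x(z)=\Gamma_x(x')\,w_{y'}G_{y'}(z)$. This is the mean total time that $z$ is infected, summed over the excursions launched during one active period of $x$. Then (3.3) holds for all $z\in T_y$, and Step 2 gives $G_o(z)\le\Gamma_o(z)$ for every $z$.

**Step 4: the recursion.** For $x\in K$ put $b_x=\sum_{z\in T_x}\theta^{d(x,z)}\Gamma_x(z)^2$, so that $b_x\ge Z_x^2$. We show $b_x\le U_x$ by induction from the leaves of $K$. By (3.1)–(3.3),
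$$
\begin{aligned}
b_x&=Z_x^2\Big(1+\sum_{y\text{ light}}\theta w_y^2B_y+\sum_{y\text{ heavy}}\frac{\theta w_y^2b_y}{(1+w_yZ_y)^2}\Big)\\
&\le\prod_{y\text{ light}}e^{2u_y}(1+\theta u_y)\prod_{y\text{ heavy}}\big((1+\sqrt{u_y})^2+\theta u_y\big).
\end{aligned}
$$
We used $1+\sum a_i\le\prod(1+a_i)$, and $w_y^2Z_y^2\le w_y^2b_y\le u_y$ for heavy $y$.

For $u\le1/4$ we have $e^{2u}(1+\theta u)\le(1+3u)(1+\theta u)\le1+6\theta u$. For $u>1/4$ we have $2\sqrt u\le4u$, so $(1+\sqrt u)^2+\theta u\le1+6\theta u$. Hence $b_x\le U_x$, and $B_o\le b_o\le U_o$. ∎

*Proof of Theorem 2.* Let $\theta\ge1$ and $6\theta\lambda^2\le(c/M)^{2/s}$. Let $U^{(n)}$ be the value of $U_\rho$ for $\mathcal T$ cut at generation $n$, and put $m_n=\mathbb E[F_\rho^s\,(U^{(n)})^{s/2}]$. Then $m_0=\mathbb EF^s\le M$.

Since $s\le2$, we have $(1+a)^{s/2}\le1+a^{s/2}$ for $a\ge0$. Conditioning on $(\xi_\rho,F_\rho)$ gives
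$$
m_{n+1}\le\mathbb E\Big[F^s\big(1+(6\theta\lambda^2)^{s/2}m_nF^s\big)^\xi\Big].
$$
By induction $m_n\le M$ for all $n$. The sequence $U^{(n)}$ is increasing, so it is almost surely bounded.

Let $G(z)$ be the expected total time that $z$ is infected, given the weighted tree $\mathcal T$. Proposition 6 and monotone convergence give
$$
\sum_{z\in\mathcal T}\theta^{d(\rho,z)}G(z)^2<\infty\quad\text{almost surely}. \tag{3.4}
$$

With $\theta=1$ we get $G(\rho)<\infty$. This is the expected number of recoveries of $\rho$, so there is no strong survival. This proves the bound on $\lambda_2$.

With $\theta>\mu$, the sum $\sum_z\theta^{-d(\rho,z)}$ has finite mean. By Cauchy–Schwarz and (3.4), $\sum_zG(z)<\infty$ almost surely, so the process dies out. Letting $\theta\downarrow\mu$ proves the bound on $\lambda_1$. ∎

## 4. Three persistence estimates

### 4.1 Stars

Estimates like the second one below go back to [2]. We need bounds that are valid for every degree and every rate.

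**Lemma 7.** *Let $S$ be a star with $k\ge1$ leaves and all rates at least $w$. Then*
$$
\bar\tau(S)\ge(w/4)^k\qquad\text{and}\qquad \bar\tau(S)\ge\tfrac14(1+w^2)^{c_0k},
$$
*where $c_0>0$ is universal.*

*Proof.* Assume all rates equal $w$. When $n$ vertices are infected, their number decreases at rate $n$ and increases at rate at least $\beta_n=w\min(n,k+1-n)$. The birth–death chain with these rates, started at 1, has mean absorption time $\sum_{j=1}^{k+1}\beta_1\cdots\beta_{j-1}/j!$. Keeping the last term,
$$
\bar\tau(S)\ge\frac{w^k\lfloor k/2\rfloor!\,\lceil k/2\rceil!}{(k+1)!}\ge\frac{w^k}{2^k(k+1)}\ge(w/4)^k .
$$

Next we show that
$$\bar\tau(S)\ge\tfrac14e^{kw^2/36}\quad\text{for }w\le1. \tag{4.1}$$
This is trivial if $kw^2<6$, so assume $kw^2\ge6$. When $m$ leaves are infected, let $\Phi=(1+w/2)^{-m}$ if the centre is healthy, and half of this if it is infected. Let $\mathcal L$ be the generator. If the centre is healthy, $\mathcal L\Phi=0$. If it is infected,
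$$
\frac{\mathcal L\Phi}{\Phi}=1+\frac{mw}2-\frac{(k-m)w^2}{2+w}\le mw-\frac{kw^2}6 .
$$
This can be positive only if $y:=mw>kw^2/6$. In that case, since $\log(1+w/2)\ge w/3$,
$$\mathcal L\Phi\le\tfrac y2e^{-y/3}\le2e^{-y/6}\le2e^{-kw^2/36}.$$
We have $\Phi\le1/2$ initially and $\Phi=1$ at extinction, so Dynkin's formula gives (4.1).

The second assertion of the lemma follows from the first when $w\ge8$, and from (4.1) at rate $w\wedge1$ when $w\le8$. ∎

### 4.2 Chains

Give an edge $e$ the length $1+\log^+(1/w_e)$. The *span* of a weighted tree is the largest total length of a simple path in it.

The next lemma says that lifetimes of subtrees placed in a row essentially multiply. Related product bounds for homogeneous rates appear in [13]. Our proof combines sprinkling with the Lipschitz percolation construction of [6].

**Lemma 8.** *Let $2\le N\le\infty$, and let $K_1,K_2,\dots$ be $N$ disjoint finite subtrees of a weighted tree. Let $J_i$ be the smallest subtree containing $K_i\cup K_{i+1}$. Suppose that:*

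- *$J_i\cap J_{i'}=\emptyset$ whenever $|i-i'|\ge2$;*
- *each $J_i$ has span at most $R$, a positive integer;*
- *$\bar\tau(K_i)\ge\Lambda\ge e$ for all $i$, and $\Theta:=\Lambda/(10^5e^{6R}\log\Lambda)\ge2$.*

*Then for the process with rates $4w_e$ and every finite $t\le\Theta^N$, there is an infection path from $K_1\times\{0\}$ to $K_1\times\{t\}$ with probability at least $1/2$.*

*Proof.* **Step 1: sprinkling.** Split the arrows into independent *reference* arrows and *extra* arrows, each of rate $2w_e$. Take independent *reference* recovery marks of rate 2. Independently, declare each slab $\{x\}\times[n,n+1)$, $n\in\mathbb N_0$, *clear* with probability $1/4$.

We can couple the true rate-1 marks so that they are a subset of the reference marks and avoid all clear slabs. Indeed,
$$\tfrac34\,\mathbb P(\mathrm{Poi}(2)\ge k)\ge\mathbb P(\mathrm{Poi}(1)\ge k)\qquad(k\ge1),$$
by direct computation for $k=1$ and term by term for $k\ge2$. So in each slab we can couple the numbers of marks, and then keep a uniformly chosen subset of the required size. Infection paths in the reference system are then true infection paths.

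Let $a,b\in J_i$ and $t\in\mathbb N_0$. An *attempt* to join $(a,t)$ to $(b,t+R)$ follows the path from $a$ to $b$, one edge per unit of time, and then waits at $b$. Crossing an edge requires an extra arrow and clear slabs at both of its ends. Waiting requires a clear slab. Independently of the reference system, the attempt succeeds with probability at least
$$32^{-R}\prod_{e\text{ on the path}}(w_e\wedge1)\ge32^{-R}e^{-R}\ge e^{-5R}.$$

**Step 2: closed sites.** Put $L=R\lceil3e^{5R}\log\Lambda\rceil$. For $1\le i\le N$ and $j\ge0$, choose a reference path $\gamma_{i,j}$ in $K_i$ over the time interval $[jL,(j+2)L]$, as a function of the reference system. If none exists, call the site $(i,j)$ *missing*. The reference system is the process with rates $w_e$ run at double speed. By (2.2), a site is missing with probability at most $4L/\Lambda$.

Suppose that $\gamma_{i,j}$ and $\gamma_{i',j+1}$ exist and $|i-i'|\le1$. Divide $[(j+1)L,(j+2)L]$ into intervals $[t,t+R]$. In each, attempt to join $(\gamma_{i,j}(t),t)$ to $(\gamma_{i',j+1}(t+R),t+R)$. Call $(i,j)$ *broken* if all these attempts fail for some such $i'$.

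Given the reference system, a site is broken with probability at most $3\Lambda^{-3}$. These events are conditionally independent over sites whose first coordinates agree modulo 3, because they use disjoint times or disjoint sets $J_{i-1}\cup J_i$.

Call a site *closed* if it is missing or broken. Sites with $i>N$ are never closed. Let $S$ be a finite set of sites containing no pair $(i,j),(i,j+1)$. Its sites are missing independently, so
$$
\mathbb P(\text{all sites of }S\text{ are closed})\le\sum_{S'\subseteq S}\Big(\frac{4L}\Lambda\Big)^{|S\setminus S'|}\big(3\Lambda^{-3}\big)^{|S'|/3}\le\varepsilon^{|S|}, \tag{4.2}
$$
where $\varepsilon=6L/\Lambda$. Since $L\le4e^{6R}\log\Lambda$, we have $243\varepsilon\le1/(16\Theta)$.

**Step 3: a path avoiding the closed sites.** Call a self-avoiding path in $\mathbb N_0^2$ *admissible* if it starts in $\{0\}\times\mathbb N_0$ and each step is of one of two kinds:

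- an up-step $(i,j)\to(i+1,j)$ onto a closed site;
- a down-step $(i,j)\to(i-1,j\pm1)$.

Paths of length zero are allowed. Let $\phi(j)-1$ be the supremum of the $i$ for which an admissible path ends at $(i,j)$.

Suppose $\phi(j)>n\ge1$. Then some admissible path ending at second coordinate $j$ has $u\ge n$ up-steps and at most $u-n$ down-steps. For given $u$ and $j$ there are at most $9^u$ candidates. The up-steps end at $u$ distinct closed sites, whose first coordinates include $1,\dots,n$. For each first coordinate, keep the sites whose second coordinate has the more common parity. This leaves at least $\max(n,u/2)$ sites, to which (4.2) applies. Therefore
$$
\mathbb P(\phi(j)>n)\le\sum_{u\ge n}9^u\varepsilon^{\max(n,u/2)}\le3(81\varepsilon)^n\le(16\Theta)^{-n}. \tag{4.3}
$$
In particular $\phi$ is almost surely finite. Appending a step to an admissible path, and erasing a loop if necessary, shows that $(\phi(j),j)$ is not closed and that $|\phi(j+1)-\phi(j)|\le1$.

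Put $m=\max(0,\lfloor t/L\rfloor-1)$, so that $m+1\le\Theta^N$. By (4.3), with probability at least $13/16$ we have $\phi(0)=\phi(m)=1$ and $\phi(j)\le N$ for all $j\le m$. On this event the paths $\gamma_{\phi(j),j}$, $0\le j\le m$, exist, and the $j$th is joined to the next during $[(j+1)L,(j+2)L]$. Concatenating them gives the required infection path. ∎

### 4.3 A hub with one strong edge

This lemma is needed only for Theorem 4(b).

**Lemma 9.** *Let $w,\kappa\in(0,1]$. Let $T$ consist of a vertex $v$, a leaf $h$ joined to $v$ at rate at least $8/w$, and disjoint finite trees $T_1,\dots,T_{2n}$. Suppose each $T_i$ has a vertex $u_i$ joined to $v$ at rate at least $w$, and that $p_t^{T_i}(u_i,u_i)\ge\kappa$ for all $t\le2/w$. Then $\bar\tau(T)\ge c_1e^{c_1\kappa n}$, where $c_1>0$ is universal.*

*Proof.* First consider the process on the single edge $vh$. By Lemma 7 and (2.2), from full occupancy it survives to time $1/w$ with probability at least $1/2$. Started from $v$, it must pass through full occupancy to infect $h$, so $p_t(v,h)\le p_t(v,v)$ by symmetry. A union bound over the four pairs of endpoints gives
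$$
p_t^{\{v,h\}}(v,v)\ge1/8\qquad(t\le1/w). \tag{4.4}
$$

Put $m=\lfloor\kappa n/300\rfloor$. We show that $\bar\tau(T)\ge e^{m/256}/1280$. Since $\bar\tau(T)\ge1$, we may assume $2e^{-m/256}<1$.

Let $W_j=[j/w,(j+1)/w)$. We try to construct successively sets $I_j\subseteq W_j$, of measure at least $1/(64w)$, on which $v$ is infected. For $I_0$ we use only the edge $vh$. By (4.4), this succeeds with probability at least $1/8-1/64>1/10$.

Given $I_j$, divide $W_{j+1}$ into $m$ equal cells. Call a cell *seeded* once we have found a time in its first half at which $v$ is infected. Inspect the $n$ trees $T_i$ with $i\equiv j\pmod 2$ one at a time. While fewer than $m/2$ cells are seeded, the union $O$ of the first halves of the unseeded cells has measure at least $1/(4w)$. The inspection of $T_i$ seeds a new cell if:

- there is an arrow $v\to u_i$ at a time in $I_j$;
- there is an arrow $u_i\to v$ at a time in $O$;
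- the first arrows of these two kinds are joined by an infection path in $T_i$.

This has conditional probability at least $(1-e^{-1/64})(1-e^{-1/4})\kappa\ge\kappa/300$. By Chernoff's bound, at least $m/2$ cells are seeded, except with probability at most $e^{-m/8}$.

From each seed, run the process on the edge $vh$ for half a cell length. The fractions of these times during which $v$ is infected are conditionally independent, with means at least $1/8$ by (4.4). By Hoeffding's inequality their average is at least $1/16$, except with probability at most $e^{-m/256}$. The infected times then form a set $I_{j+1}$ of measure at least $\frac m2\cdot\frac1{2mw}\cdot\frac1{16}=\frac1{64w}$.

This step uses the graphical construction on $\{v,h\}$ during $W_{j+1}$. It also uses the trees $T_i$ and edges $vu_i$ with $i\equiv j \pmod 2$ during $W_j\cup W_{j+1}$. None of this randomness was used earlier. So each step fails with conditional probability at most $2e^{-m/256}$, and the expected number of sets constructed is at least $e^{m/256}/20$. Each has measure at least $1/64$, which proves the claim. ∎

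## 5. Survival on the random tree

We follow the general strategy of Pemantle [12] and Huang and Durrett [9], in which the infection passes between rare regions where it persists.

Fix $\lambda\in(0,1]$. Choose $\vartheta\in(0,1]$ with $\mu_\vartheta:=\mathbb E[\xi;F\ge\vartheta]>1$, and call a vertex *good* if its fitness is at least $\vartheta$. Then $\pi:=\mathbb P(\xi\ge2,\ F\ge\vartheta)>0$. Spans and lifetimes refer to the rates $\lambda F_uF_v$. Constants may depend on $\lambda$ and the law of $(\xi,F)$, but never on $\delta$ or $x$.

**Lemma 10.** *Suppose there are $a,C>0$ with the following property. For every $\delta>0$ there are arbitrarily large $x$ for which the event*
$$
\mathcal E=\{\rho\text{ is good and lies in a finite subtree }K\text{ of span at most }C\delta x\text{ with }\bar\tau(K)\ge e^{ax}\}
$$
*has probability at least $e^{-C\delta x}$. Then $\lambda_2\le4\lambda$.*

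*Proof.* Put $r=\lceil2C\delta x/\log\mu_\vartheta\rceil$. Let $v$ be good, and let $y$ be a descendant at distance $r$, joined to $v$ by a path of good vertices including $y$. Suppose that $y$ has at least two children, the subtree of its first child satisfies $\mathcal E$, and its second child is good. Then call that second child a *successor* of $v$.

The subtrees of the successors are independent copies of $\mathcal T$ conditioned to have a good root. Iterated successors therefore form a Galton–Watson process. Its mean is $\mu_\vartheta^r\,\pi\,\mathbb P(\mathcal E)$, which exceeds 1 for large $x$. So with positive probability there is an infinite line of successors starting at $\rho$.

Along such a line, the occurrences of $\mathcal E$ supply subtrees $K_1,K_2,\dots$ that satisfy the disjointness conditions of Lemma 8. For large $x$, each $J_i$ has span at most
$$2C\delta x+(r+3)\Big(1+\log\frac1{\lambda\vartheta^2}\Big)\le C'\delta x .$$
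Choose $\delta<a/(7C')$ and then $x$ large. Lemma 8 applies with $N=\infty$, $R=\lceil C'\delta x\rceil$ and $\Lambda=e^{ax}$.

By the reverse Fatou lemma, the process at parameter $4\lambda$ started from $K_1$ meets $K_1$ at arbitrarily large times with probability at least $1/2$. The process started from $\rho$ occupies all of $K_1$ at time 1 with positive probability. Each visit to the finite set $K_1$ gives a chance, bounded below, of reinfecting $\rho$ within unit time. Strong survival follows from the conditional Borel–Cantelli lemma. ∎

**Lemma 11.** *Let $V$ be a function of $(\xi,F)$ with $0\le V\le(\xi+1)F^s$ for some $s>0$, and suppose $\mathbb Ee^{cV}=\infty$ for all $c>0$. Then for every $\delta>0$ there are arbitrarily large $x$ with*
$$\mathbb P(V\ge x,\ F\ge e^{-\delta x})\ge e^{-\delta x}.$$

*Proof.* The hypothesis gives $\limsup_{x\to\infty}x^{-1}\log\mathbb P(V\ge x)=0$. On the other hand, for $x\ge1$,
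$$\mathbb P(V\ge x,\ F<e^{-\delta x})\le\mathbb P(\xi+1>e^{s\delta x})\le(\mu+1)e^{-s\delta x}.$$
Subtracting proves the lemma. ∎

*Proof of Theorem 3.* If $(\star)$ fails, Lemma 11 applies to $V=(\xi+1)\log(1+F^2)$ with $s=2$. Fix $\delta>0$ and take a large $x$ from that lemma. Consider the event that:

- $\rho$ is good and has at least two children;
- its first child $v$ satisfies $V_v\ge x$ and $F_v\ge e^{-\delta x}$;
- at least $\pi\xi_v/2$ children of $v$ are good.

The proportion of good children has mean at least $\pi$, so the last condition has conditional probability at least $\pi/2$. The whole event has probability at least $\pi^2e^{-\delta x}/2\ge e^{-3\delta x}$.

Let $K$ be the star with centre $v$ whose leaves are $\rho$ and the good children of $v$. It has at least $\pi(\xi_v+1)/2$ leaves, rates at least $\lambda\vartheta F_v$, and span at most $3\delta x$. By concavity,
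$$\log(1+\lambda^2\vartheta^2F_v^2)\ge\lambda^2\vartheta^2\log(1+F_v^2).$$
Lemma 7 therefore gives $\bar\tau(K)\ge\frac14\exp(c_0\pi\lambda^2\vartheta^2x/2)$. By Lemma 10, $\lambda_2\le4\lambda$. Since $\lambda$ was arbitrary, $\lambda_2=0$. ∎

*Proof of Theorem 4(b).* Choose $s_H<r<q<s<s_L$. Then $(\mathrm H_r)$ and $(\mathrm L_s)$ both fail.

**Step 1: a likely strong star.** For every $A\ge1$ there are $k\ge0$ and $f\ge1$ such that
$$
\mathbb P(\xi=k,\ F\ge f)\ge(Af^{-q})^{k+1}. \tag{5.1}
$$
Otherwise, integrating the tail would give $\mathbb E[F^{r(k+1)};\ \xi=k,\ F\ge1]\le A^{k+1}q/(q-r)$ for all $k$. Then $(\mathrm H_r)$ would hold with $c=1/(2A)$. Note that (5.1) forces $f\ge A^{1/q}$.

**Step 2: combs.** Say that a vertex $y_1$ *carries a comb of length $N$* if there are vertices $y_1,\dots,y_N$ such that:

- each $y_i$ is good and has at least two children, and $y_{i+1}$ is the second child of $y_i$;
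- the first child $z_i$ of $y_i$ has fitness at least $f$ and exactly $k$ children, all of them good.

The comb consists of the $y_i$, the $z_i$ and the children of the $z_i$. If $A\ge1/\pi$, then by (5.1) a vertex carries such a comb with probability at least $f^{-q(k+1)N}$.

Lower the rates in the comb to $\lambda\vartheta f$ on the edges at the $z_i$, and to $\lambda\vartheta^2$ on the other edges. Let $K_i$ be the star centred at $z_i$, which has $k+1$ leaves. We apply Lemma 8 to the comb with one quarter of these rates. By Lemma 7 we may take
$$\Lambda=(\lambda\vartheta f/16)^{k+1},\qquad R=\Big\lceil5\Big(1+\log\frac4{\lambda\vartheta^2}\Big)\Big\rceil .$$
Since $q<s$, for all large $f$ we have $\Theta\ge f^{(k+1)q/s}\ge2$, uniformly in $k$. Fix $A\ge1/\pi$ large enough for this, and fix the corresponding $k$ and $f$. A comb of length $N$ then has probability at least $\Theta^{-sN}$.

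For $N\ge2$, Lemma 8 gives $\sum_{z,z'\in K_1}p_t(z,z')\ge1/2$ within the comb, for $t\le\Theta^N$. We also have $p_{t+2}(y_1,y_1)\ge p_1(y_1,z)p_t(z,z')p_1(z',y_1)$, and $p_t(y_1,y_1)\ge e^{-2}$ for $t\le2$. So there is $\kappa>0$, independent of $N$, such that
$$p_t(y_1,y_1)\ge\kappa\qquad(t\le\Theta^N).$$

For $w\in(0,1]$, let $N(w)$ be the least integer $N\ge2$ with $\Theta^N\ge2/w$. A comb of length $N(w)$ has probability at least $c_2w^s$ and span at most $C_2(1+\log(1/w))$, where $c_2,C_2>0$ do not depend on $w$.

**Step 3: hubs.** Apply Lemma 11 to $V=\xi(F\wedge1)^s$. Fix $\delta>0$ and take a large $x$ from that lemma. With probability at least $\pi e^{-\delta x}$, the root is good and has a first child $v$ with $V_v\ge x$ and $F_v\ge e^{-\delta x}$. Condition on this event and on $(\xi_v,F_v)$, and put $w=\lambda\vartheta(F_v\wedge1)$.

With probability at least $e^{-3b\delta x}$, the first child $h$ of $v$ has fitness at least $e^{3\delta x}$. For large $x$, the edge $vh$ then has rate at least $8/w$.

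Independently, the number of other children of $v$ that carry a comb of length $N(w)$ is binomial, with mean at least
$$(\xi_v-1)c_2w^s\ge4c_3x,\qquad c_3:=c_2(\lambda\vartheta)^s/8 .$$
So with probability at least $1/2$, this number is at least $2n$, where $n=\lfloor c_3x\rfloor$. These children are good, so they are joined to $v$ at rates at least $w$.

Let $K$ consist of $\rho$, $v$, $h$ and $2n$ of these combs. Lemma 9 gives $\bar\tau(K)\ge c_1e^{c_1\kappa n}\ge e^{ax}$ for a constant $a>0$. Since $w\ge\lambda\vartheta e^{-\delta x}$, there is a constant $C$ such that, for large $x$, the tree $K$ has span at most $C\delta x$ and the construction has probability at least $e^{-C\delta x}$. Lemma 10 gives $\lambda_2\le4\lambda$. Since $\lambda$ was arbitrary, $\lambda_2=0$. ∎

## 6. The remaining proofs

For $0<c\le1$, distinguishing the cases $\sqrt c\,F^s\le1$ and $\sqrt c\,F^s>1$ gives
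$$
F^s(1+cF^s)^\xi\le c^{-1/2}\exp\big(\sqrt c\,\xi(F\wedge1)^s\big)+F^s\big(2\sqrt c\,F^s\big)^\xi .
$$
Theorem 2 therefore shows:
$$
\text{if }(\mathrm H_s)\text{ and }(\mathrm L_s)\text{ both hold for some }s\in(0,2],\text{ then }\lambda_1>0. \tag{6.1}
$$
Also, since $1+F^2\ge F^2$ and $1+F^2\ge2^{(F\wedge1)^2}$,
$$
(\star)\text{ implies }(\mathrm L_2),\text{ and implies }(\mathrm H_s)\text{ for all small }s>0. \tag{6.2}
$$

*Proof of Theorem 1.* If $\lambda_1>0$, then $\lambda_2>0$, and this implies $(\star)$ by Theorem 3.

Conversely, assume $(\star)$. In case 1, $(\mathrm H_2)$ holds, so (6.2) and (6.1) with $s=2$ give $\lambda_1>0$. In cases 2 and 3, restricting $(\star)$ to $\{F\ge\vartheta\}$ for small $\vartheta>0$ shows that $\xi$ has an exponential moment, which is case 4. In case 4, $(\mathrm L_s)$ holds for every $s>0$, so (6.2) and (6.1) with small $s$ give $\lambda_1>0$. ∎

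*Proof of Theorem 4(a).* By (6.2), $(\mathrm L_2)$ holds and $s_L\le2$. If $s_L=2$, apply (6.1) with $s=2$. Otherwise apply it with any $s\in(s_L,\min(2,s_H))$. ∎

*Proof of Corollary 5.* (a) In both models, the rate between a vertex $x$ and each of its children is at most $\lambda\xi_x^{-\alpha}$. Put $M=\mathbb E\exp(c\xi^{1-2\alpha})$, fix $\theta>\mu$, and suppose $6\theta\lambda^2M\le c$. Define $U^{(n)}$ as in the proof of Theorem 2, using the penalised rates. Then $U^{(0)}=1$ and
$$\mathbb EU^{(n+1)}\le\mathbb E\exp\big(6\theta\lambda^2\,\xi^{1-2\alpha}\,\mathbb EU^{(n)}\big).$$
By induction $\mathbb EU^{(n)}\le M$ for all $n$. So (3.4) holds, and the process dies out as before.

(b) Apply Theorem 2 with $s=2$ and $c=1/\mu$. Then $M=\mathbb E(1+1/\mu)^\xi=e$, which gives $\lambda_1>0$ and $\lambda_2\ge(6e\mu)^{-1/2}$.

The bound $\lambda_1\le1/(\mu-1)$ is standard. Keeping only infections of children during a vertex's first infectious period gives a Galton–Watson process of mean $\mu\lambda/(1+\lambda)$. When this exceeds 1, infinitely many vertices are infected with positive probability. The process does not explode [4, Theorem 3.2], so it survives. Finally, $(\mu-1)^2>6e\mu$ for $\mu\ge19$. ∎
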